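\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,bm,enumerate,hyperref}
\journal{arXiv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{hypothesis}{Hypothesis}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}

\def\R{\mathbb{R}}
\def\Q{\mathcal{Q}}
\def\K{\mathcal{K}}
\def\X{\mathbf{X}}
\def\U{\mathbf{U}}
\def\W{\mathbf{W}}
\def\f{\mathbf{f}}
\def\n{\mathbf{n}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\w{\mathbf{w}}
\def\bpsi{\bm{\psi}}
\def\xt{\widetilde{x}}
\def\eps{\epsilon}
\def\dv{\nabla\cdot}
\def\gT{\nabla_{\!T}}
\def\dT{\nabla_{\!T}\cdot}
\def\Hdiv{\mathbf{H}_{\mathrm{div}}}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of the Darcy-Brinkman Limit for Fractures in Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morales and Showalter showed that Stokes flow in a thin channel, coupled to Darcy flow in an adjacent porous medium, converges to a Darcy-Brinkman system when the channel collapses onto the interface. A short proof of their theorem is given. The strong convergence of all velocities and pressures follows from one error estimate, and weakly convergent forcing terms suffice, except for the divergence of the Darcy velocity, which is itself one of the data.
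\end{abstract}
\end{frontmatter}

\section{Introduction}

We study an incompressible fluid that fills a porous medium $\Omega_1\subset\R^N$, $N\ge2$, and an open channel $\Omega_2^\eps=\Gamma\times(0,\eps)$ resting on it, with $0<\eps\le1$. Here $\Omega_1$ is a bounded Lipschitz domain, and the interface $\Gamma$ is a bounded Lipschitz domain of $\R^{N-1}\times\{0\}$. It forms a flat part of $\partial\Omega_1$, with outward normal $\n=\mathbf{e}_N$. The flow obeys Darcy's law below $\Gamma$ and the Stokes system above it. Morales and Showalter \cite{MS} proved that, as $\eps\to0$, the rescaled solutions converge strongly to a Darcy flow in $\Omega_1$ coupled with a Brinkman flow on $\Gamma$. Our purpose is to give a simpler proof of this theorem.

Reduced models of this type have been derived by averaging across the fracture, with assumptions on the flow profile \cite{LDQ,RM,SRR}. For the limit considered here, the only convergence proofs we know are the one in \cite{MS} and its extension to curved interfaces \cite{M}. The argument of \cite{MS} extracts weakly convergent subsequences, determines how their limits depend on the normal variable, and identifies the limiting problem through a density lemma in a coupled space. It then obtains strong convergence from the convergence of norms, once for the velocities and once more for the pressures.

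In this work those steps are replaced by a direct comparison of the two solutions. The porous medium acts on the channel only as a non-negative boundary operator, so there is just one Stokes problem to study. That problem is stable uniformly in $\eps$, pressure included, because the channel is the top slice of a \emph{fixed} cylinder. Finally, the limiting solution satisfies the same Stokes problem up to a small explicit residual. Theorem~\ref{thm:main} follows at once. It contains the weak and the strong convergence statements of \cite{MS}, and no result of that paper is used.

The model, its scaling, the limiting problem and the affine profile of the normal velocity are all due to \cite{MS}. The tools are classical. Replacing the Darcy region by an interface operator is the Steklov-Poincar\'e technique of Discacciati and Quarteroni \cite{DQ}. Theorem~\ref{thm:stab} is Brezzi's argument \cite{B}, and the passage from stability and consistency to convergence is that of Strang's lemma \cite{S}. Solving the divergence equation on a larger domain and then restricting is a familiar device for perforated domains and layers; see, e.g., \cite{LS,Ga}.

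\subsection*{Notation}
The norms of $L^2(O)$, $H^1(O)$ and $H^{-1}(O)$ are written $\|\cdot\|_{0,O}$, $\|\cdot\|_{1,O}$ and $\|\cdot\|_{-1,O}$, and boldface indicates vector fields. We split points as $(\xt,x_N)$ and fields as $\w=[\w_T,w_N]$. The operators $\gT$ and $\dT$ act in the variable $\xt\in\R^{N-1}$. On $\Omega_2=\Gamma\times(0,1)$ the last variable is called $z$, and $\overline{w}=\int_0^1w\,dz$. Functions on $\Gamma$ are also regarded as functions on $\Omega_2$ that do not depend on $z$. Integrals and norms over $\Gamma$ of Sobolev functions on $\Omega_1$ or $\Omega_2$ refer to their traces. The space $H(\partial_z,\Omega_2)$ consists of the $w\in L^2(\Omega_2)$ with $\partial_zw\in L^2(\Omega_2)$, under the graph norm.

Let $V=\{\varphi\in H^1(\Omega_1):\varphi=0\text{ on }\partial\Omega_1-\Gamma\}$. For $\w^1\in\Hdiv(\Omega_1)$ and $g\in L^2(\Gamma)$, the statement $\w^1\cdot\n=g$ on $\Gamma$ has its usual meaning,
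\begin{equation}\label{green}
\int_{\Omega_1}\big(\w^1\cdot\nabla\varphi+\varphi\,\dv\w^1\big)=\int_\Gamma g\,\varphi
\qquad\text{for all }\varphi\in V .
\end{equation}
The fields that have such a normal trace form the space $\X_1$. The letter $C$ denotes constants that depend only on $\Omega_1$, $\Gamma$ and the coefficients, and never on $\eps$.

\subsection{The Equations}
The system of \cite{MS} is
\begin{subequations}\label{strong}
\begin{align}
\Q\bv^1+\nabla p^1&=\mathbf{0}, & \dv\bv^1&=h^\eps &&\text{in }\Omega_1,\\
-\eps\mu\Delta\bv^2+\nabla p^2&=\f^\eps, & \dv\bv^2&=0 &&\text{in }\Omega_2^\eps,
\end{align}
where $\Q$ is the resistance tensor and $\mu$ is the viscosity.

\subsection{Interface and Boundary Conditions}
On $\Gamma$ one imposes conservation of mass, the Beavers-Joseph-Saffman law and the balance of normal stress,
\begin{equation}
\bv^1\cdot\n=v^2_N,\qquad
\eps\mu\,\partial_N\bv^2_T=\eps^2\K\bv^2_T,\qquad
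\eps\mu\,\partial_Nv^2_N-p^2+p^1=\alpha\,\bv^1\cdot\n .
\end{equation}
Here $\K$ is the tangential block of $\beta\sqrt{\Q}$, with friction coefficient $\beta\ge0$, and $\alpha$ is the entry resistance. On the rest of the boundary,
\begin{equation}
p^1=0\text{ on }\partial\Omega_1-\Gamma,\qquad
\bv^2=\mathbf{0}\text{ on }\partial\Gamma\times(0,\eps),\qquad
v^2_N=0,\ \partial_N\bv^2_T=\mathbf{0}\text{ on }\Gamma\times\{\eps\}.
\end{equation}
\end{subequations}

\subsection*{Preliminary Results}
Besides the Lax-Milgram theorem and the trace, Poincar\'e and Rellich theorems, we need one standard fact \cite{Bo}, \cite[Theorem III.3.1]{G}. It will be applied to a single domain, independent of $\eps$.

\begin{theorem}\label{thm:bog}
Let $Z\subset\R^N$ be a bounded Lipschitz domain. There is a constant $C_Z$ such that every $\phi\in L^2(Z)$ with $\int_Z\phi=0$ is the divergence of some $\W\in\mathbf{H}^1_0(Z)$ with $\|\nabla\W\|_{0,Z}\le C_Z\|\phi\|_{0,Z}$.
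\end{theorem}

\section{A Uniformly Well-posed Formulation}

In this section we write \eqref{strong} on a fixed domain, eliminate the Darcy unknowns, and prove a stability estimate that is uniform in $\eps$.

\begin{hypothesis}\label{hyp:coef}
The constant $\mu$ is positive. The coefficients $\Q$ on $\Omega_1$ and $\alpha,\K$ on $\Gamma$ are bounded and measurable, $\Q$ is uniformly elliptic, $\alpha\ge0$, and $\K\mathbf{y}\cdot\mathbf{y}\ge0$ for all $\mathbf{y}\in\R^{N-1}$.
\end{hypothesis}

\subsection{The Reference Domain}
Set $x_N=\eps z$ in the channel, so that $\bv^{2,\eps}$, $p^{2,\eps}$ and $\f^\eps$ become functions on $\Omega_2$. We take $\f^\eps\in\mathbf{L}^2(\Omega_2)$ and $h^\eps\in L^2(\Omega_1)$. The channel velocity is sought in the form
\[
\bu^\eps=\big[\eps\,\bv^{2,\eps}_T,\ v^{2,\eps}_N\big]\in
\X_2=\big\{\w\in\mathbf{H}^1(\Omega_2):\w=\mathbf{0}\text{ on }\partial\Gamma\times(0,1),\ w_N=0\text{ on }\Gamma\times\{1\}\big\}.
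\]
For $\w\in\X_2$ define
\[
D_\eps\w=\begin{pmatrix}\gT\w_T&\eps^{-1}\partial_z\w_T\\ \eps\,\gT w_N&\partial_zw_N\end{pmatrix},
\qquad \|\w\|_\eps=\|D_\eps\w\|_{0,\Omega_2}.
\]
The trace of this matrix is $\dv\w=\dT\w_T+\partial_zw_N$. Let $\X=\{[\w^1,\w]\in\X_1\times\X_2:\w^1\cdot\n=w_N\text{ on }\Gamma\}$. The mixed formulation of \eqref{strong} asks for $[\bv^{1,\eps},\bu^\eps]\in\X$ and $[p^{1,\eps},p^{2,\eps}]\in L^2(\Omega_1)\times L^2(\Omega_2)$ such that
\begin{subequations}\label{mixed}
\begin{multline}
\int_{\Omega_1}\big(\Q\bv^{1,\eps}\cdot\w^1-p^{1,\eps}\,\dv\w^1\big)
+\int_{\Omega_2}\big(\mu D_\eps\bu^\eps:D_\eps\w-p^{2,\eps}\,\dv\w\big)\\
+\int_\Gamma\big(\K\bu^\eps_T\cdot\w_T+\alpha\,u^\eps_Nw_N\big)
=\int_{\Omega_2}\big(\f^\eps_T\cdot\w_T+\eps f^\eps_Nw_N\big)
\qquad\text{for all }[\w^1,\w]\in\X,
\end{multline}
\begin{equation}
\dv\bv^{1,\eps}=h^\eps,\qquad\dv\bu^\eps=0 .
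\end{equation}
\end{subequations}
This is the problem treated in \cite[Propositions 7 and 14]{MS}.

Every $\w\in\X_2$ satisfies
\begin{subequations}\label{elem}
\begin{gather}
\|\w_T-\overline{\w}_T\|_{0,\Omega_2}+\|\w_T-\overline{\w}_T\|_{0,\Gamma}\le2\eps\,\|\w\|_\eps,\label{elem1}\\
\|\overline{\w}_T\|_{1,\Gamma}+\|\w\|_{0,\Omega_2}+\|\w\|_{0,\Gamma}\le C\|\w\|_\eps .\label{elem2}
\end{gather}
\end{subequations}
Indeed, integration in $z$ bounds each term of \eqref{elem1} by $\|\partial_z\w_T\|_{0,\Omega_2}$. It also bounds both $L^2$ norms of $w_N$ by $\|\partial_zw_N\|_{0,\Omega_2}$, since $w_N=0$ at $z=1$. The rest of \eqref{elem2} follows from \eqref{elem1} and Poincar\'e's inequality for $\overline{\w}_T\in H^1_0(\Gamma)^{N-1}$. In particular, $\|\cdot\|_\eps$ is a Hilbert norm on $\X_2$.

\subsection{Elimination of the Porous Medium}
The tensor $\Q^{-1}$ is bounded and elliptic. Given $h\in L^2(\Omega_1)$ and $g\in L^2(\Gamma)$, the Lax-Milgram theorem therefore yields a unique $P(h,g)\in V$, linear in $(h,g)$, with
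\begin{gather}
\int_{\Omega_1}\Q^{-1}\nabla P(h,g)\cdot\nabla\varphi=\int_{\Omega_1}h\,\varphi-\int_\Gamma g\,\varphi
\qquad\text{for all }\varphi\in V,\label{defP}\\
\|P(h,g)\|_{1,\Omega_1}\le C\big(\|h\|_{V'}+\|g\|_{0,\Gamma}\big).\label{estP}
\end{gather}

\begin{lemma}\label{lem:darcy}
The pair $p^1=P(h,g)$, $\bv^1=-\Q^{-1}\nabla p^1$ satisfies $\dv\bv^1=h$, $\bv^1\cdot\n=g$ and
\begin{equation}\label{darcy}
\int_{\Omega_1}\big(\Q\bv^1\cdot\w^1-p^1\,\dv\w^1\big)=-\int_\Gamma p^1\,\w^1\cdot\n
\qquad\text{for all }\w^1\in\X_1 .
\end{equation}
It is the only pair in $L^2(\Omega_1)\times\X_1$ with this divergence and normal trace for which the left side of \eqref{darcy} vanishes whenever $\w^1\cdot\n=0$.
\end{lemma}
\begin{proof}
The divergence and the normal trace are read off from \eqref{defP}, and \eqref{darcy} is \eqref{green} with $\varphi=p^1$. Let $p,\bv$ be the difference of two such pairs. The test field $\w^1=\bv$ gives $\bv=\mathbf{0}$. Then $\w^1=-\Q^{-1}\nabla P(p,0)$, which has divergence $p$ and normal trace $0$, gives $p=0$.\qed
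\end{proof}

In particular, every $g\in L^2(\Gamma)$ is the normal trace of a field in $\X_1$. Define $Mg=\alpha g-P(0,g)|_\Gamma$. This operator is bounded on $L^2(\Gamma)$ by \eqref{estP}, and $\int_\Gamma(Mg)\,g\ge0$ by \eqref{defP} with $\varphi=P(0,g)$. By linearity,
\begin{equation}\label{M}
\alpha g-P(h,g)=Mg-P(h,0)\qquad\text{on }\Gamma .
\end{equation}
Test \eqref{mixed} first with $\w=\mathbf{0}$, and then with an arbitrary $\w\in\X_2$. Lemma~\ref{lem:darcy} and \eqref{M} show that \eqref{mixed} is equivalent to the formulas
\begin{equation}\label{recover}
p^{1,\eps}=P(h^\eps,u^\eps_N|_\Gamma),\qquad\bv^{1,\eps}=-\Q^{-1}\nabla p^{1,\eps},
\end{equation}
together with the statement that $[\bu^\eps,p^{2,\eps}]$ solves the Stokes problem
\begin{equation}\label{stokes}
[\bu,p]\in\X_2\times L^2(\Omega_2):\qquad\dv\bu=0,\qquad
a_\eps(\bu,\w)-\int_{\Omega_2}p\,\dv\w=\ell(\w)\quad\text{for all }\w\in\X_2
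\end{equation}
for $\ell=\ell_\eps$, where
\begin{align*}
a_\eps(\bu,\w)&=\int_{\Omega_2}\mu D_\eps\bu:D_\eps\w+\int_\Gamma\big(\K\bu_T\cdot\w_T+(Mu_N)\,w_N\big),\\
\ell_\eps(\w)&=\int_{\Omega_2}\big(\f^\eps_T\cdot\w_T+\eps f^\eps_Nw_N\big)+\int_\Gamma P(h^\eps,0)\,w_N .
\end{align*}

\subsection{Stability}
With no-slip conditions on all walls, the inf-sup constant of a thin channel degenerates \cite{CO}. Here the velocity is free on $\Gamma$, and this allows us to borrow room from below.

\begin{lemma}\label{lem:div}
For every $q\in L^2(\Omega_2)$ there is $\w\in\X_2$ with $\dv\w=q$ and $\|\w\|_\eps\le C\|q\|_{0,\Omega_2}$.
\end{lemma}
\begin{proof}
On the fixed cylinder $Z=\Gamma\times(-2,0)$, put
\[
\phi(\xt,t)=\begin{cases}
q(\xt,1+t/\eps),&-\eps<t<0,\\
-q(\xt,2+t/\eps),&-2\eps<t<-\eps,\\
0,&\text{otherwise.}
\end{cases}
\]
Then $\int_Z\phi=0$ and $\|\phi\|_{0,Z}^2=2\eps\|q\|^2_{0,\Omega_2}$. Take $\W$ from Theorem~\ref{thm:bog} and set
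\[
\w(\xt,z)=\big[\W_T,\ \eps^{-1}W_N\big]\big(\xt,\eps(z-1)\big).
\]
This field vanishes on the lateral wall and at $z=1$, so it lies in $\X_2$. The chain rule gives $D_\eps\w(\xt,z)=(\nabla\W)(\xt,\eps(z-1))$. Hence $\dv\w=q$ and
$\|\w\|_\eps^2\le\eps^{-1}\|\nabla\W\|_{0,Z}^2\le2C_Z^2\|q\|^2_{0,\Omega_2}$.\qed
\end{proof}

\begin{theorem}\label{thm:stab}
Let $\ell$ be a linear functional on $\X_2$ with $|\ell(\w)|\le L\|\w\|_\eps$ for all $\w$. Then \eqref{stokes} has exactly one solution, and
\[
\|\bu\|_\eps+\|p\|_{0,\Omega_2}\le CL .
\]
In particular, Problem \eqref{mixed} is well-posed.
\end{theorem}
\begin{proof}
We have $a_\eps(\w,\w)\ge\mu\|\w\|_\eps^2$ and, by \eqref{elem2}, $|a_\eps(\bu,\w)|\le C\|\bu\|_\eps\|\w\|_\eps$. The Lax-Milgram theorem on the closed subspace of divergence-free fields determines $\bu$, with $\|\bu\|_\eps\le L/\mu$. The functional $a_\eps(\bu,\cdot)-\ell$ vanishes on that subspace, so its value at $\w$ depends only on $\dv\w$. By Lemma~\ref{lem:div}, it defines a linear functional on all of $L^2(\Omega_2)$, of norm at most $CL$. Equation \eqref{stokes} says precisely that $p$ is the Riesz representative of this functional.

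For $\ell=\ell_\eps$, \eqref{elem2} and \eqref{estP} allow $L=C(\|\f^\eps\|_{0,\Omega_2}+\|h^\eps\|_{0,\Omega_1})$, and \eqref{recover} supplies the Darcy unknowns.\qed
\end{proof}

\section{The Limiting Problem}

Let $\f\in\mathbf{L}^2(\Omega_2)$ and $h\in L^2(\Omega_1)$. The Darcy-Brinkman system of \cite{MS} consists of
\begin{gather*}
\Q\bv^1+\nabla p^1=\mathbf{0},\qquad\dv\bv^1=h\qquad\text{in }\Omega_1,\\
-\mu\Delta_T\U+\K\U+\gT p^2=\overline{\f}_T,\qquad
\dT\U=\bv^1\cdot\n,\qquad p^1-p^2=(\mu+\alpha)\,\bv^1\cdot\n\qquad\text{on }\Gamma,
\end{gather*}
with $p^1=0$ on $\partial\Omega_1-\Gamma$ and $\U=\mathbf{0}$ on $\partial\Gamma$. Its mixed formulation asks for $[\bv^1,\U]\in\X_1\times H^1_0(\Gamma)^{N-1}$ and $[p^1,p^2]\in L^2(\Omega_1)\times L^2(\Gamma)$ such that
\begin{subequations}\label{limit}
\begin{multline}
\int_{\Omega_1}\big(\Q\bv^1\cdot\w^1-p^1\,\dv\w^1\big)
+\int_\Gamma\big((\mu+\alpha)\,\bv^1\cdot\n+p^2\big)\,\w^1\cdot\n\\
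+\int_\Gamma\big(\mu\gT\U:\gT\bpsi+\K\U\cdot\bpsi-p^2\,\dT\bpsi\big)=\int_\Gamma\overline{\f}_T\cdot\bpsi
\end{multline}
for all $[\w^1,\bpsi]\in\X_1\times H^1_0(\Gamma)^{N-1}$, and
\begin{equation}
\dv\bv^1=h,\qquad\dT\U=\bv^1\cdot\n .
\end{equation}
\end{subequations}
From now on we write $g=\dT\U$.

\begin{theorem}\label{thm:limit}
Problem \eqref{limit} is well-posed. Its solution is characterized by
\begin{gather}
p^1=P(h,g),\qquad\bv^1=-\Q^{-1}\nabla p^1,\qquad p^2=P(h,0)|_\Gamma-(\mu+M)g,\label{lim1}\\
\int_\Gamma\big(\mu\gT\U:\gT\bpsi+\K\U\cdot\bpsi-p^2\,\dT\bpsi\big)=\int_\Gamma\overline{\f}_T\cdot\bpsi
\qquad\text{for all }\bpsi\in H^1_0(\Gamma)^{N-1}.\label{lim2}
\end{gather}
\end{theorem}
\begin{proof}
Take $\bpsi=\mathbf{0}$ in \eqref{limit}. The fields with $\w^1\cdot\n=0$ give the first two formulas in \eqref{lim1}, by Lemma~\ref{lem:darcy}. Since $\w^1\cdot\n$ ranges over $L^2(\Gamma)$, \eqref{darcy} then gives $p^2=p^1-(\mu+\alpha)g$ on $\Gamma$. By \eqref{M}, this is the third formula. Taking $\w^1=\mathbf{0}$ gives \eqref{lim2}, and these steps can be reversed.

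After $p^2$ is substituted, \eqref{lim2} becomes an equation for $\U$ alone, with the bilinear form
\[
\int_\Gamma\Big(\mu\gT\U:\gT\bpsi+\K\U\cdot\bpsi+\big((\mu+M)\,\dT\U\big)\,\dT\bpsi\Big).
\]
This form is bounded and coercive on $H^1_0(\Gamma)^{N-1}$, because $\K$ and $M$ are non-negative. The Lax-Milgram theorem and \eqref{lim1} complete the proof.\qed
\end{proof}

To compare the two problems, we attach to each $\bpsi\in H^1_0(\Gamma)^{N-1}$ a velocity and a matrix field on $\Omega_2$,
\[
E\bpsi=\big[\bpsi,\ (1-z)\,\dT\bpsi\big],\qquad
G\bpsi=\begin{pmatrix}\gT\bpsi&\mathbf{0}\\ \mathbf{0}&-\dT\bpsi\end{pmatrix}.
\]
The next identity shows that the limiting solution can be tested against \emph{every} field in $\X_2$.

\begin{lemma}\label{lem:cons}
For all $\w\in\X_2$,
\[
\int_{\Omega_2}\big(\mu\,G\U:D_\eps\w-p^2\,\dv\w\big)
+\int_\Gamma\big(\K\U\cdot\overline{\w}_T+(Mg)\,w_N\big)
=\int_\Gamma\big(\overline{\f}_T\cdot\overline{\w}_T+P(h,0)\,w_N\big).
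\]
\end{lemma}
\begin{proof}
The functions $G\U$ and $p^2$ do not depend on $z$, and $\int_0^1\partial_zw_N\,dz=-w_N|_\Gamma$. The first integral is therefore
\[
\int_\Gamma\big(\mu\gT\U:\gT\overline{\w}_T-p^2\,\dT\overline{\w}_T\big)+\int_\Gamma(\mu g+p^2)\,w_N .
\]
Now apply \eqref{lim2} with $\bpsi=\overline{\w}_T$, and the last formula in \eqref{lim1}.\qed
\end{proof}

\section{Strong Convergence of the Solutions}

We can now prove the main result. Concerning the data we assume only the following.

\begin{hypothesis}\label{hyp:data}
Along a sequence $\eps\to0$, we have $\f^\eps\to\f$ weakly in $\mathbf{L}^2(\Omega_2)$ and $h^\eps\to h$ weakly in $L^2(\Omega_1)$.
\end{hypothesis}

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:coef} and \ref{hyp:data}. The solutions of \eqref{mixed} converge to the solution of \eqref{limit} as follows, where $\xi=(1-z)\,\bv^1\cdot\n$.
\begin{enumerate}[(i)]
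\item $\eps\,\bv^{2,\eps}_T\to\U$ strongly in $H^1(\Omega_2)^{N-1}$, and $v^{2,\eps}_N\to\xi$ strongly in $H(\partial_z,\Omega_2)$. Moreover, $\partial_z\bv^{2,\eps}_T$ and $\eps\gT v^{2,\eps}_N$ tend to zero strongly in $L^2(\Omega_2)^{N-1}$.
\item $p^{1,\eps}\to p^1$ strongly in $H^1(\Omega_1)$, and $p^{2,\eps}\to p^2$ strongly in $L^2(\Omega_2)$.
\item $\bv^{1,\eps}\to\bv^1$ strongly in $\mathbf{L}^2(\Omega_1)$ and weakly in $\Hdiv(\Omega_1)$. The convergence is strong in $\Hdiv(\Omega_1)$ if $h^\eps\to h$ strongly in $L^2(\Omega_1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $\bpsi\in C_0^\infty(\Gamma)^{N-1}$ and put
\[
\delta=\|\U-\bpsi\|_{1,\Gamma}
+\eps\big(\|\gT(\dT\bpsi)\|_{0,\Gamma}+\|\U\|_{0,\Gamma}+\|\f^\eps\|_{0,\Omega_2}\big)
+\|\overline{\f}{}^{\,\eps}_T-\overline{\f}_T\|_{-1,\Gamma}+\|h^\eps-h\|_{V'} .
\]
The field $E\bpsi$ belongs to $\X_2$ and is divergence-free. The matrices $D_\eps E\bpsi$ and $G\bpsi$ differ only by the lower left block $\eps(1-z)\gT(\dT\bpsi)$. Consequently,
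\begin{equation}\label{approx}
\|D_\eps E\bpsi-G\U\|_{0,\Omega_2}+\|E\bpsi-E\U\|_{0,\Omega_2}+\|\dT\bpsi-g\|_{0,\Gamma}\le C\delta .
\end{equation}
By linearity, $[\bu^\eps-E\bpsi,\ p^{2,\eps}-p^2]$ solves \eqref{stokes} with right side
$\ell(\w)=\ell_\eps(\w)-a_\eps(E\bpsi,\w)+\int_{\Omega_2}p^2\,\dv\w$.
Substituting the last integral from Lemma~\ref{lem:cons}, we find
\begin{align*}
\ell(\w)={}&\int_{\Omega_2}\mu\,(G\U-D_\eps E\bpsi):D_\eps\w
+\int_\Gamma\K(\U-\bpsi)\cdot\w_T+\int_\Gamma\big(M(g-\dT\bpsi)\big)\,w_N\\
&+\int_\Gamma\K\U\cdot(\overline{\w}_T-\w_T)
+\int_{\Omega_2}\f^\eps_T\cdot(\w_T-\overline{\w}_T)+\eps\int_{\Omega_2}f^\eps_Nw_N\\
&+\int_\Gamma(\overline{\f}{}^{\,\eps}_T-\overline{\f}_T)\cdot\overline{\w}_T
+\int_\Gamma P(h^\eps-h,0)\,w_N .
\end{align*}
Each term is bounded in absolute value by $C\delta\|\w\|_\eps$. For the first line use \eqref{approx} and \eqref{elem2}, for the second \eqref{elem}, and for the third \eqref{elem2} and \eqref{estP}. Theorem~\ref{thm:stab} thus gives
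\[
\|\bu^\eps-E\bpsi\|_\eps+\|p^{2,\eps}-p^2\|_{0,\Omega_2}\le C\delta .
\]
By \eqref{elem2} and \eqref{approx}, also $\|u_N^\eps-g\|_{0,\Gamma}\le C\delta$. Since $p^{1,\eps}-p^1=P(h^\eps-h,\,u^\eps_N|_\Gamma-g)$, we conclude from \eqref{elem2}, \eqref{estP} and \eqref{approx} that
\begin{equation}\label{error}
\|D_\eps\bu^\eps-G\U\|_{0,\Omega_2}+\|\bu^\eps-E\U\|_{0,\Omega_2}
+\|p^{2,\eps}-p^2\|_{0,\Omega_2}+\|p^{1,\eps}-p^1\|_{1,\Omega_1}\le C\delta .
\end{equation}

The sequence $\f^\eps$ is bounded, and the embeddings $L^2(\Gamma)\subset H^{-1}(\Gamma)$ and $L^2(\Omega_1)\subset V'$ are compact. Hence $\delta\to\|\U-\bpsi\|_{1,\Gamma}$ as $\eps\to0$. This limit can be made arbitrarily small by the choice of $\bpsi$, on which neither $C$ nor the left side of \eqref{error} depends. So that left side tends to zero.

This proves (ii). It also proves (i), because $E\U=[\U,\xi]$ and
\[
D_\eps\bu^\eps-G\U=\begin{pmatrix}\gT(\eps\bv^{2,\eps}_T-\U)&\partial_z\bv^{2,\eps}_T\\ \eps\gT v^{2,\eps}_N&\partial_z(v^{2,\eps}_N-\xi)\end{pmatrix}.
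\]
Finally, (iii) follows from $\bv^{1,\eps}-\bv^1=-\Q^{-1}\nabla(p^{1,\eps}-p^1)$ and $\dv(\bv^{1,\eps}-\bv^1)=h^\eps-h$.\qed
\end{proof}

\subsection{Comments on the Original Statements}

\begin{remark}
Theorem~\ref{thm:main} contains the weak convergence in \cite[Theorems 16 and 21, Corollary 20]{MS}. It also contains the strong convergence in \cite[Theorems 24 and 25]{MS}, where the data are assumed to converge strongly. If the data are merely bounded, it applies along every subsequence on which they converge weakly. The limiting problem is also written on $\Omega_1\cup\Omega_2$ in \cite{MS}, with channel velocity $[\U,\xi]$ and test fields $[\bpsi,(1-z)\,\w^1\cdot\n]$. Integration in $z$ turns that form into \eqref{limit}.
\end{remark}

\begin{remark}
Three details of the statements in the arXiv version of \cite{MS} have been adjusted. The factor $\eps$ in front of $\bv_T^{2,\eps}$ is missing from the statement of Theorem 24 there, although it is present in the proof. The force on $\Gamma$ is to be read as the average $\overline{\f}_T$. The zero-mean condition in the reduced pressure space must be dropped, since the condition $p^1=0$ on $\partial\Omega_1-\Gamma$ already fixes the pressure.
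\end{remark}

\begin{remark}
In \cite[Lemma 12]{MS}, the boundedness of $p^{2,\eps}$ in $L^2(\Omega_2)$ is inferred from
$\limsup_{\eps\to0}|\int_{\Omega_2}p^{2,\eps}\phi|\le C\|\phi\|_{0,\Omega_2}$
for each fixed $\phi\in C_0^\infty(\Omega_2)$. This property alone is not sufficient, as the unbounded family $\eps^{-1}\sin(x_1/\eps^2)$ shows. Lemma~\ref{lem:div} supplies the bound, through Theorem~\ref{thm:stab}.
\end{remark}

\end{document}
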